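\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cdt}{\operatorname{cdt}}
\newcommand{\inp}{\operatorname{inp}}
\newcommand{\sct}{\operatorname{sct}}
\newcommand{\TP}{\operatorname{TP}}

\title{On the Quantitative Dichotomy for Tree Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and Ramsey that $\kappa_{\cdt}=\kappa_{\sct}+\kappa_{\inp}$ in every countable theory, including its version for a fixed number of variables. A single construction handles all three possible values of $\kappa_{\cdt}$. Only Ramsey's theorem and compactness are assumed. In particular, Shelah's dichotomy ($\TP\Rightarrow\TP_1\lor\TP_2$) is proved along the way.
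\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theory can fail to be simple in two extreme ways: through a tree of definable sets in which incomparable nodes are disjoint, or through an array of definable sets whose rows are independent. By a theorem of Shelah \cite[III.7.11]{Sh}, every non-simple theory fails in one of these ways. The invariants $\kappa_{\cdt}$, $\kappa_{\sct}$ and $\kappa_{\inp}$ record how deep the corresponding patterns can be when the formula may change from level to level. Chernikov and Ramsey \cite[Section 3]{CR} extended the dichotomy to these invariants, showing that
\[
\kappa_{\cdt}(T)=\kappa_{\sct}(T)+\kappa_{\inp}(T)
\]
for countable $T$. Ramsey \cite{Ra} later showed that countability cannot be dropped.

For countable $T$ the left side is $\aleph_0$, $\aleph_1$ or $\infty$, and \cite{CR} treats each value by a different argument. For $\aleph_0$, one passes through two auxiliary kinds of pattern and repeatedly halves the degree of inconsistency. For $\aleph_1$, one stretches and widens a tree infinitely often. Both arguments rest on lemmas showing that various operations on trees preserve indiscernibility. For $\infty$, one quotes Shelah's theorem. Its proof, as presented by Adler \cite{Ad} and by Kim, Kim and Scow \cite{KKS}, uses a second and stronger notion of indiscernible tree.

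Here we obtain all three cases from one lemma. Inside a given cdt-pattern we write down a candidate for an sct-pattern. If the candidate fails, then two incomparable blocks of nodes are jointly consistent. We keep a node of the first block as a row of a future inp-pattern, and start again in the second block. The tree is never modified, so no preservation lemmas are needed. Nor do we reduce the degree of inconsistency. Finally, it does not matter at which levels the two blocks lie, which removes the need for the stronger indiscernibility.

Several ingredients are familiar. The existence of $s$-indiscernible trees goes back to Shelah and is proved in \cite{KKS,Ko,TT}; we include a short proof. The passage from antichains to inp-patterns occurs in \cite[Lemma 5.8]{KKS} and in \cite{CR}. Taking conjunctions over blocks of consecutive nodes is the \emph{elongation} of \cite{CR}, and is also part of the usual proof of the dichotomy. The device of fixing a maximal family of side nodes as parameters appears, for strongly indiscernible trees, in \cite[Section 4]{CR} and in the work of Dobrowolski and Kim \cite[Proposition 3.1]{DK}. Our contribution is Lemma \ref{sct} and its use to build the inp-pattern one row at a time.

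Section \ref{prelim} contains the definitions, and Section \ref{main} the proof. In Section \ref{onevar}, which is not needed for the main theorem, the same idea gives a short proof of another result of \cite{CR}, that $\TP_1$ is witnessed in a single variable.

\section{Preliminaries on patterns and indiscernible trees}\label{prelim}

Throughout, $T$ is a complete theory with infinite models, and parameters come from a monster model. For sequences, $l(\eta)$ is the length, $\unlhd$ is the initial segment relation, $\perp$ is incomparability, $\wedge$ is the meet and $<_{lex}$ is the lexicographic order.

\begin{defn}[Shelah]
Let $\delta$ be a cardinal. In (1) and (2) we are given formulas $\varphi_i(x;y_i)$ and tuples $a_\eta$, for successor ordinals $i\leq\delta$ and $\eta\in\omega^i$. A set $S$ of such nodes $\eta$ is called \emph{consistent}, or \emph{$k$-inconsistent}, if $\{\varphi_{l(\eta)}(x;a_\eta):\eta\in S\}$ is.
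\begin{enumerate}
\item These data form a \emph{cdt-pattern of depth $\delta$} if all chains are consistent and there are $k_i<\omega$ such that $\{\eta^\frown j:j<\omega\}$ is $k_{l(\eta)+1}$-inconsistent for each $\eta\in\omega^{<\delta}$.
\item They form an \emph{sct-pattern of depth $\delta$} if all chains are consistent and all pairs of incomparable nodes are inconsistent.
\item An \emph{inp-pattern of depth $\delta$} consists of rows $(\varphi_i(x;a_{i,j}))_{j<\omega}$, for $i<\delta$, such that row $i$ is $k_i$-inconsistent for some $k_i<\omega$, and any choice of one formula from each row is consistent.
\item For $X\in\{\cdt,\sct,\inp\}$, let $\kappa^n_X(T)$ be the least cardinal which is not the depth of an $X$-pattern with $|x|=n$, or $\infty$ if there is none. Let $\kappa_X(T)=\sup_n\kappa^n_X(T)$.
\end{enumerate}
\end{defn}

For finite $\delta$, our trees have one more level than those of \cite{CR}. This affects only finite values of the invariants and is irrelevant to the theorem.

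A formula has $\TP$, $\TP_1$ or $\TP_2$ if there is, respectively, a cdt-, sct- or inp-pattern of depth $\omega$ which uses only that formula and, where relevant, only one number $k$. By compactness, it is equivalent to ask for such patterns of all finite depths, or of all depths.

Until Theorem \ref{thm}, all patterns have depth at most $\omega$, and nodes are finite sequences. A \emph{subtree} is a finite set of nodes closed under initial segments. Two finite tuples of non-root nodes are \emph{similar} if one is sent to the other by a $(\unlhd,<_{lex})$-isomorphism between the subtrees they generate. A pattern is \emph{$s$-indiscernible} if $a_{\bar\eta}\equiv a_{\bar\nu}$ whenever $\bar\eta$ and $\bar\nu$ are similar.

\begin{lem}\label{indisc}
Every cdt- or sct-pattern of depth at most $\omega$ can be replaced by an $s$-indiscernible one with the same formulas and the same numbers $k_i$.
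\end{lem}

\begin{proof}
Let $I$ be a subtree. Label its non-root nodes by natural numbers, strictly increasing with respect to $<_{lex}$, and let $f(\eta)$ be the sequence of labels of $\eta|1,\eta|2,\dots,\eta$. The map $f$ is injective and preserves length, $\unlhd$ and $\perp$. So the tuples $a_{f(\eta)}$ satisfy all the conditions on a pattern which involve only nodes of $I$.

By compactness, it suffices to choose the labels so that finitely many given equivalences $\theta(a_{f(\bar\eta)})\leftrightarrow\theta(a_{f(\bar\nu)})$ also hold, where $\bar\eta,\bar\nu$ are similar tuples from $I$. Suppose the subtree generated by $\bar\eta$ has $p$ non-root nodes. The set of their labels determines $f(\bar\eta)$, so the truth value of $\theta(a_{f(\bar\eta)})$ defines a $2$-coloring of the $p$-element subsets of $\omega$. By similarity, $\bar\nu$ defines the same coloring. By Ramsey's theorem, we may take all labels from an infinite set homogeneous for these finitely many colorings.
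\end{proof}

\begin{obs}\label{move}
In an $s$-indiscernible pattern, let $\nu,\nu'\unrhd\mu$ have the same length, and let $B$ be a set of non-root nodes none of which properly extends $\mu$. Then $(a_{\nu|i})_{0<i\leq l(\nu)}$ and $(a_{\nu'|i})_{0<i\leq l(\nu)}$ have the same type over $\{a_\beta:\beta\in B\}$.
\end{obs}

\begin{proof}
A node which does not properly extend $\mu$ is related by $\unlhd$ and $<_{lex}$ in the same way to all proper extensions of $\mu$. So fixing $B$ and sending $\nu|i$ to $\nu'|i$ takes tuples to similar tuples.
\end{proof}

\section{Cardinal invariants and the dichotomy}\label{main}

In the next definition and the two lemmas following it, we work in an $s$-indiscernible cdt-pattern. All the patterns we construct have the same object variables $x$ as this one.

\begin{defn}
For a set of nodes $A$, a node $\mu$ and $e\leq\omega$, put
\[
A^0=\{\alpha^\frown 0:\alpha\in A\},\qquad \mu[e]=\{\mu^\frown 0^{i+1}:i<e\}.
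\]
\begin{enumerate}
\item A \emph{configuration} is a pair $(A,\mu)$, where $A$ is a finite antichain and $\mu$ is a node incomparable with every element of $A$.
\item It \emph{reaches} $e$ if $A^0\cup\mu[e]$ is a consistent set of nodes of the pattern.
\item Its \emph{extensions} are the configurations $(A\cup\{\nu\},\nu')$ with $\nu,\nu'\rhd\mu$ and $\nu\perp\nu'$.
\end{enumerate}
\end{defn}

Note that $(\emptyset,\langle\rangle)$ reaches the depth of the pattern.

\begin{lem}\label{inp}
If $A$ is an antichain and $A^0$ is consistent, then the rows
\[
(\varphi_{l(\alpha)+1}(x;a_{\alpha^\frown j}))_{j<\omega}\qquad(\alpha\in A)
\]
form an inp-pattern of depth $|A|$.
\end{lem}

\begin{proof}
The row of $\alpha$ is $k_{l(\alpha)+1}$-inconsistent. By Observation \ref{move} with $\mu=\alpha$, we can replace $\alpha^\frown 0$ by any $\alpha^\frown j$, for one $\alpha$ at a time, without losing consistency. By compactness, every choice of one formula from each row is consistent.
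\end{proof}

\begin{lem}\label{sct}
Let $(A,\mu)$ be a configuration, let $d\leq\omega$, and let $(e_i)_{i<d}$ be positive integers. Put $h_0=l(\mu)+1$ and $h_{i+1}=h_i+e_i+1$. Suppose that
\begin{enumerate}
\item $(A,\mu)$ reaches $\sum_{i<d}(e_i+1)$;
\item for each $i<d$, no extension $(A\cup\{\nu\},\nu')$ with $l(\nu)\leq l(\nu')=h_i$ reaches $e_i$.
\end{enumerate}
Then there is an sct-pattern of depth $d$ whose formula at level $i+1$ is a conjunction of $|A|+e_i$ formulas of the given pattern, with disjoint parameter variables.
\end{lem}

\begin{proof}
For $i<d$ and $\sigma\in\omega^{i+1}$, consider the node
\[
\sigma^*=\mu^\frown\sigma(0)^\frown 0^{e_0}{}^\frown\sigma(1)^\frown 0^{e_1}{}^\frown\cdots{}^\frown\sigma(i)
\]
of length $h_i$. Attach to $\sigma$ the conjunction $\psi_\sigma$ of the formulas at the nodes of $A^0\cup\sigma^*[e_i]$. For fixed $i$, these are instances of a single formula of the required form.

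As $\sigma$ runs along a branch, the blocks $\sigma^*[e_i]$ lie on a single path above $\mu$, within $\sum_{i<d}(e_i+1)$ levels of $\mu$. So the $\psi_\sigma$ along a branch are consistent, by (1) and Observation \ref{move}.

If $\sigma\perp\tau$ and $l(\sigma)\leq l(\tau)=i+1$, then $\sigma^*\perp\tau^*$. A realization of $\psi_\sigma\land\psi_\tau$ would show that the extension $(A\cup\{\sigma^*\},\tau^*)$ reaches $e_i$, contrary to (2).
\end{proof}

We first apply this with a constant sequence $(e_i)$. Let $\Phi$ be a set of pairs $(\varphi(x;y),k)$, with $x$ fixed. A cdt- or inp-pattern is \emph{over $\Phi$} if all its pairs $(\varphi_i,k_i)$ belong to $\Phi$.

\begin{prop}\label{finite}
Suppose there are cdt-patterns over $\Phi$ of all finite depths. Then one of the following holds.
\begin{enumerate}
\item There are inp-patterns over $\Phi$ of all finite depths.
\item For some $c<\omega$, there are sct-patterns of all finite depths in which every formula is a conjunction of $c$ formulas from $\Phi$, with disjoint parameter variables.
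\end{enumerate}
\end{prop}

\begin{proof}
Call $r<\omega$ \emph{good} if, for every $e<\omega$, some $s$-indiscernible cdt-pattern over $\Phi$ has a configuration $(A,\mu)$ with $|A|=r$ which reaches $e$. By Lemma \ref{indisc}, $0$ is good. If every $r$ is good, Lemma \ref{inp} gives (1).

Otherwise some $r$ is good while $r+1$ is not, as witnessed by some $e\geq1$. Given $d<\omega$, take a configuration with $|A|=r$ which reaches $d(e+1)$. None of its extensions reaches $e$, so Lemma \ref{sct} applies with all $e_i=e$. This gives (2) with $c=r+e$.
\end{proof}

When $\Phi$ consists of a single pair, this is Shelah's dichotomy.

\begin{cor}\label{shelah}
If $\varphi(x;y)$ has $\TP$, then either $\varphi$ has $\TP_2$ or some conjunction $\bigwedge_{i<c}\varphi(x;y_i)$ has $\TP_1$.\qed
\end{cor}

For patterns of infinite depth we let $e_i$ vary.

\begin{prop}\label{omega}
If there is a cdt-pattern of depth $\omega$, then there is an inp-pattern or an sct-pattern of depth $\omega$ in the same variables.
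\end{prop}

\begin{proof}
Take the pattern to be $s$-indiscernible. Starting from $(\emptyset,\langle\rangle)$, keep passing to an extension which reaches $\omega$. If this goes on forever, the union of the sets $A$ is an infinite antichain to which Lemma \ref{inp} applies.

Otherwise we arrive at some $(A,\mu)$ which reaches $\omega$ while none of its extensions does. By compactness, each extension fails to reach some finite $e$. By $s$-indiscernibility, whether an extension $(A\cup\{\nu\},\nu')$ reaches $e$ depends only on the lengths of $\nu$, $\nu'$ and $\nu\wedge\nu'$, and on whether $\nu<_{lex}\nu'$. For $l(\nu)\leq l(\nu')=h$ there are finitely many possibilities, so there is a finite $e(h)\geq1$ which no such extension reaches. Apply Lemma \ref{sct} with $d=\omega$, choosing $e_i=e(h_i)$ recursively.
\end{proof}

It is shown in \cite{CR} that the second alternative in Proposition \ref{omega} always holds, but the theorem does not require this.

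\begin{thm}[Chernikov--Ramsey]\label{thm}
Let $T$ be countable. Then $\kappa_{\cdt}(T)=\kappa_{\sct}(T)+\kappa_{\inp}(T)$, and $\kappa^n_{\cdt}(T)=\kappa^n_{\sct}(T)+\kappa^n_{\inp}(T)$ for every $n$ such that $\kappa^n_{\cdt}(T)$ is infinite.
\end{thm}

\begin{proof}
Put $\lambda_n=\max(\kappa^n_{\sct},\kappa^n_{\inp})$. An sct-pattern is a cdt-pattern, and an inp-pattern becomes one on setting $a_{\eta^\frown j}=a_{l(\eta),j}$. Hence $\lambda_n\leq\kappa^n_{\cdt}$. We show that equality holds when $\kappa^n_{\cdt}$ is infinite.

If $\kappa^n_{\cdt}=\aleph_0$, apply Proposition \ref{finite} to the set of all pairs $(\varphi(x;y),k)$, where $|x|=n$. If $\kappa^n_{\cdt}=\aleph_1$, apply Proposition \ref{omega}. If $\kappa^n_{\cdt}>\aleph_1$, there is a cdt-pattern of depth $\aleph_1$. As $T$ is countable, some pair $(\varphi,k)$ occurs at infinitely many levels $i_0+1<i_1+1<\cdots$. The nodes at these levels which vanish outside $\{i_0,i_1,\dots\}$ witness $\TP$ for $\varphi$, so $\lambda_n=\infty$ by Corollary \ref{shelah}. This proves the second assertion.

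Thus $\lambda_n\leq\kappa^n_{\cdt}\leq\max(\aleph_0,\lambda_n)$ for all $n$. The formulas $x_i=y$, for $i<n$, give an inp-pattern of depth $n$, so $\sup_n\lambda_n$ is infinite. The first assertion follows by taking suprema.
\end{proof}

\begin{rem}
The argument also gives a finite bound, comparable to the one noted in \cite{CR}. For $d\geq2$ and $m\geq 1$, a cdt-pattern of depth $3d^{m-1}$ yields an sct-pattern of depth $d$ or an inp-pattern of depth $m$. Indeed, put $E_{m-1}=1$ and $E_r=d(E_{r+1}+1)$, so that $E_0+2\leq3d^{m-1}$. If there is no sct-pattern of depth $d$, then by Lemma \ref{sct} every configuration reaching $E_r$ has an extension reaching $E_{r+1}$. After $m-1$ steps, Lemma \ref{inp} applies to $A\cup\{\mu\}$.
\end{rem}

\section{$\TP_1$ in one variable}\label{onevar}

Lemma \ref{sct} uses the absence of sct-patterns to split one long chain into two shorter ones. This also replaces the path-collapse argument of \cite[Section 4]{CR}. A \emph{forest} is a partial order in which the predecessors of each element form a chain.

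\begin{prop}\label{split}
If $\varphi(x,y;z)$ has $\TP_1$, then either $\varphi(x;y,z)$ has $\TP_1$ or some formula with object variables $y$ does.
\end{prop}

\begin{proof}
Fix an $s$-indiscernible witness $(a_\eta)$, and assume that no formula with object variables $y$ has $\TP_1$. For a finite set $S$ of non-root nodes, put
\[
\theta_S(y)=\bigwedge_{C\subseteq S\text{ a chain}}\exists x\bigwedge_{\eta\in C}\varphi(x,y;a_\eta).
\]
If $b\models\theta_S$, then the formulas $\varphi(x;b,a_\eta)$ for $\eta\in S$ are consistent along chains and inconsistent on incomparable pairs. By compactness, it therefore suffices to show that every finite forest $F$ is isomorphic to some $(S,\unlhd)$ with $\theta_S$ consistent.

We use induction on the number of maximal elements of $F$. If $F$ is a chain, the claim is clear. Otherwise, choose two distinct maximal chains with the largest possible intersection, and remove that intersection from each. This leaves disjoint, non-empty, upward closed chains $C_1,C_2$ whose least elements have the same strict predecessors. Lengthening one of them, we may assume that both have $e$ elements. The formulas $\theta_S$ with $S\cong F\setminus C_2$ are instances of a single formula. Fix $d<\omega$ such that this formula has no sct-pattern of depth $d$.

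Delete $C_2$ and lengthen $C_1$ to $de+1$ elements. By induction, the resulting forest has a copy $S'=B\cup\{\xi_0\lhd\dots\lhd\xi_{de}\}$ with $\theta_{S'}$ consistent, where $B$ corresponds to $F\setminus(C_1\cup C_2)$. No node of $B$ extends $\xi_0$. For $i<d$ and $\sigma\in\omega^{i+1}$, obtain $\sigma^*$ from $\xi_{de}$ by changing the entry at position $l(\xi_{pe})$ to $\sigma(p)$ for each $p\leq i$, and put
\[
D_\sigma=\{\sigma^*|\,l(\xi_{ie+q}):1\leq q\leq e\}.
\]
Then $B\cup D_\sigma\cong F\setminus C_2$. By Observation \ref{move} with $\mu=\xi_0$, the formulas $\theta_{B\cup D_\sigma}$ are consistent along branches. By the choice of $d$, there are $\sigma\perp\tau$ such that $\theta_{B\cup D_\sigma}\land\theta_{B\cup D_\tau}$ is consistent.

Every node of $D_\sigma$ is incomparable with every node of $D_\tau$. Hence $S=B\cup D_\sigma\cup D_\tau$ is a copy of $F$, and each chain in $S$ lies in $B\cup D_\sigma$ or in $B\cup D_\tau$. So $\theta_S$ is consistent.
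\end{proof}

Induction on the number of object variables now gives the following.

\begin{cor}[Chernikov--Ramsey]
If some formula has $\TP_1$, then so does some formula with a single object variable.\qed
\end{cor}

\begin{thebibliography}{9}

\bibitem{Ad}
H.~Adler, \emph{Strong theories, burden, and weight}, preprint, 2007.

\bibitem{CR}
A.~Chernikov and N.~Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), 1650009; arXiv:1505.00454.

\bibitem{DK}
J.~Dobrowolski and H.~Kim, \emph{A preservation theorem for theories without the tree property of the first kind}, arXiv:1608.06006.

\bibitem{KKS}
B.~Kim, H.-J.~Kim and L.~Scow, \emph{Tree indiscernibilities, revisited}, Arch. Math. Logic \textbf{53} (2014), 211--232; arXiv:1111.0915.

\bibitem{Ko}
M.~Kobayashi, \emph{A proof of the existence of indiscernible trees without Erd\H{o}s--Rado theorem}, RIMS K\^oky\^uroku \textbf{1888}.

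\bibitem{Ra}
N.~Ramsey, \emph{Invariants related to the tree property}, arXiv:1511.06453.

\bibitem{Sh}
S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, 1990.

\bibitem{TT}
K.~Takeuchi and A.~Tsuboi, \emph{On the existence of indiscernible trees}, Ann. Pure Appl. Logic \textbf{163} (2012), 1891--1902.

\end{thebibliography}

\end{document}
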